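\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\A{\mathrm{A}}
\def\B{\mathrm{B}}
\def\LL{\mathrm{L}}
\def\W{\mathrm{W}^*}
\def\fH{\mathcal{H}}
\def\fE{\mathcal{E}}
\def\fk{\mathfrak{k}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\tr{\operatorname{tr}}
\def\aff{\operatorname{aff}}
\def\Ad{\operatorname{Ad}}
\def\ip#1#2{\langle #1\,|\,#2\rangle}

\begin{document}

\title{Point Derivations on Fourier-Stieltjes Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Fourier-Stieltjes algebra $\B(G)$ admits a non-zero bounded
point derivation whenever the identity component of the locally compact group
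$G$ is non-compact. Hence, for almost connected groups and for linear Lie
groups, $\B(G)$ is operator weakly amenable exactly when $G$ is compact, and
exactly when $\B(G)$ equals its spine. This settles a problem left open by
Spronk, and disproves his expectation that certain non-compact connected groups
have no point derivations.

The derivations come from {\it prime} representations, which occur in no tensor
product of two weakly mixing representations. We also find primes for a class of
Kazhdan groups which includes infinite groups with only finite proper subgroups,
and we decide the problem for irreducible $p$-adic motion groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History, Motivation and Plan}

Brown and Moran \cite{BM} showed that the measure algebra $\mathrm{M}(G)$ of a
non-discrete locally compact abelian group has a non-zero bounded point
derivation. Dales, Ghahramani and Helemskii \cite{DGH} removed the assumption of
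commutativity. Thus $\mathrm{M}(G)$ is weakly amenable only for discrete $G$.

The dual object is Eymard's Fourier-Stieltjes algebra $\B(G)$ \cite{Ey}. Since
the Fourier algebra $\A(G)$ is always operator weakly amenable \cite{Sp1,Sa}, it
was conjectured in \cite{Sp1,RS1} that
\begin{equation}\label{eq:conj}
\B(G)\text{ is operator weakly amenable}\quad\iff\quad G\text{ is compact.}
\end{equation}
Runde and Spronk \cite{RS2} then found totally disconnected counterexamples, the
groups $\Q_p^n\rtimes\mathrm{GL}_n(\Z_p)$. For these, $\B(G)$ coincides with the
{\it spine} $\A^*(G)$ of Ilie and Spronk \cite{IS}, and the spine is operator
weakly amenable for every group.

For connected groups (\ref{eq:conj}) has remained open. Derivations can be pulled
back from a non-compact abelian subgroup to which $\B(G)$ restricts onto, and
Ghandehari \cite{Gh1,Gh2} obtained results of this kind for the Rajchman algebra,
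whose square she showed to be non-dense for several classes of groups. However,
simple Lie groups and Euclidean motion groups have no such subgroups. The closest
result to ours is Spronk's theorem \cite{Sp2} that a connected group is compact
if $\B(G)$ has the stronger property of operator amenability. In
\cite[Remark 2.4]{Sp2} he records that he has no method for operator weak
amenability. He also expects that $\B(G)$ has no point derivations at all for
connected totally minimal groups, a class containing the two families just named.

\medskip
We show that {\it $\B(G)$ has a non-zero bounded point derivation as soon as the
identity component $G_0$ is non-compact} (Theorem \ref{theo:main}). So
(\ref{eq:conj}) holds for all almost connected groups, and the expectation in
\cite{Sp2} fails for every non-compact group to which it applies.

Our first step has an analogue in the setting of \cite{IS}. The spine is graded over a
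semilattice of locally precompact topologies, whose unit is the almost periodic
topology $\tau_{ap}$. An atom of a semilattice is a join of two elements only if
each of them is the unit or the atom itself. Similarly, the products in
$\B(G)$ which reach a minimal non-compact completion $L$ of $G$ can be understood
on $L$ alone. Lemma \ref{lem:descent} makes this precise, at the cost of
admitting projective representations of $L$. It then remains to find a
representation of $L$, necessarily outside the spine, which no such product
reaches. Section \ref{sec:prime} turns it into a point derivation at the identity
of the almost periodic part of the spine's spectrum. Passing from a non-dense
square to a derivation is the strategy of \cite{BM,DGH}.

In Section \ref{sec:kazhdan} we treat completions with property (T). We take a
weakly mixing representation in which a random walk operator attains its largest
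possible norm. If it always factorised, we would have equality in Uhlmann's
monotonicity theorem \cite{Uh}. Petz's analysis of that equality \cite{Pe} leads,
as in the no-broadcasting theorem \cite{BCFJS}, to a commuting family of density
operators, and hence to a large open subgroup. No Lie theory is involved here.

In Section \ref{sec:conn} we treat the remaining connected completions. For $\R$
we use independent sets, following Hewitt and Kakutani \cite{HK}. For motion
groups we convolve orbital measures, as Ragozin \cite{Ra} and Spronk \cite{Sp2}
did. For simple groups of rank one we show that the non-zero spherical principal
series parameters never occur discretely in a tensor product. For
$\mathrm{SL}_2(\R)$ this can be read from Repka's decompositions \cite{Re}.

The last section contains linear Lie groups, $p$-adic motion groups and some
discrete groups. We do not determine all totally disconnected groups for which
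$\B(G)$ is operator weakly amenable. In particular we do not decide
(\ref{eq:conj}) for arbitrary discrete groups.

\subsection{Notation}

Groups are locally compact, and representations are continuous and unitary. We
write $\bar\pi$ for the conjugate of $\pi$ and $\lambda$ for the left regular
representation. The algebra $\B(G)$ consists of the coefficients
$\ip{\pi(\cdot)\xi}{\eta}$. Its dual $\W(G)$ may be regarded as the algebra of
bounded families $(x_\pi)$, with $x_\pi$ an operator on $\fH_\pi$, which commute
with all intertwiners. The pairing is
$\langle x,\ip{\pi(\cdot)\xi}{\eta}\rangle=\ip{x_\pi\xi}{\eta}$.

A topology $\tau$ on $G$ is {\it locally precompact} if it is induced by a
continuous homomorphism $\eta_\tau:G\to G_\tau$ with dense range in a locally
compact group. We put $\A_\tau(G)=\A(G_\tau)\circ\eta_\tau$. The spine $\A^*(G)$
is the closed span of these algebras. See \cite{IS} and, for a recent account,
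\cite{SST}.

A {\it point derivation} at a character $\chi$ is a bounded functional $d$ with
$d(uv)=d(u)\chi(v)+\chi(u)d(v)$. A commutative completely contractive Banach
algebra is {\it (operator) weakly amenable} if every (completely) bounded
derivation into a symmetric (operator) bimodule is zero. Bounded functionals are
completely bounded, so
\begin{equation}\label{eq:chain}
\text{weakly amenable}\Rightarrow\text{operator weakly amenable}
\Rightarrow\text{no point derivation.}
\end{equation}
Here and below, ``no point derivation'' means no non-zero one.

\section{Derivations at the Almost Periodic Topology}\label{sec:prime}

\subsection{Prime Representations}

Let $Q_\pi$ be the projection onto the closed span of the finite dimensional
invariant subspaces of $\pi$. We call $\pi$ {\it weakly mixing} if $Q_\pi=0$. An
invariant vector of $\pi\otimes\rho$ is a Hilbert-Schmidt intertwiner from
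$\bar\rho$ to $\pi$. From this comes the standard formula
$Q_{\pi\otimes\rho}=Q_\pi\otimes Q_\rho$. So $Q$ is a character of $\B(G)$. On
the spine it is evaluation at the identity of $G_{\tau_{ap}}$.

Let us call a representation {\it composite} if it is contained in
$\pi\otimes\rho$ for some weakly mixing $\pi$ and $\rho$. We call it {\it prime}
if it is non-zero, weakly mixing, and has no non-zero composite
subrepresentation.

\begin{proposition}\label{prop:prime}
{\bf (i)} If $G$ has a prime representation, then $\B(G)$ has a non-zero point
derivation at $Q$, which vanishes on $\A^*(G)$. Otherwise every weakly mixing
representation of $G$ is composite.

{\bf (ii)} If $H$ is an open subgroup of $G$ and $\B(H)$ has a non-zero point
derivation, then so has $\B(G)$.
\end{proposition}

\begin{proof}
(i) Composite representations are weakly mixing. A direct sum of them is
composite, since
$\bigoplus\pi_j\otimes\rho_j\subseteq(\bigoplus\pi_j)\otimes(\bigoplus\rho_j)$.
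So each $\pi$ has a largest composite subrepresentation, with projection $C_\pi$.
Put $P_\pi=1-Q_\pi-C_\pi$. These projections commute with intertwiners, so
$P\in\W(G)$. The range of $P_\pi$ is zero or prime. Hence $P\neq0$ exactly when a
prime exists, and $P=0$ gives the second assertion. We claim that
\begin{equation}\label{eq:leibniz}
P_{\pi\otimes\rho}=P_\pi\otimes Q_\rho+Q_\pi\otimes P_\rho ,
\end{equation}
which says that $P$ is a point derivation at $Q$.

Both sides vanish if $\pi$ and $\rho$ are both weakly mixing, or both finite
dimensional. So let $\pi$ be weakly mixing and $\rho$ finite dimensional. If
$\pi$ is composite, so is $\pi\otimes\rho$. If $\pi$ is prime and $\pi_1,\pi_2$
are weakly mixing, then
\[
\mathrm{Hom}_G(\pi\otimes\rho,\pi_1\otimes\pi_2)\cong
\mathrm{Hom}_G\bigl(\pi,\pi_1\otimes(\pi_2\otimes\bar\rho)\bigr)=\{0\},
\]
so $\pi\otimes\rho$ is prime. Symmetry and direct sums give (\ref{eq:leibniz}).

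Let $\lambda_\tau=\lambda_{G_\tau}\circ\eta_\tau$. If $G_\tau$ is compact, then
$Q_{\lambda_\tau}=1$. If not, $\lambda_\tau$ is weakly mixing, and it is
contained in $\lambda_\tau\otimes\lambda_\tau$ by Fell's absorption principle. In
both cases $P$ vanishes on $\A_\tau(G)$.

(ii) Restriction $\B(G)\to\B(H)$ is a homomorphism. It is surjective, since a
positive definite function on $H$ may be extended by zero.
\end{proof}

\subsection{Descent to a Connected Completion}

Let $L$ be a connected Lie group. A {\it projective representation} of $L$ is a
continuous homomorphism into the projective unitary group of a Hilbert space. We
write $\pi(l)$ for any unitary in the class which is the image of $l$. Weak
mixing is defined as before. A representation $\Pi$ of $L$ on
$\fH_1\otimes\fH_2$, with each $\fH_j$ separable, is a {\it projective product}
if there are weakly mixing projective representations $\pi_j$ on $\fH_j$ such
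that $\Pi(l)=\pi_1(l)\otimes\pi_2(l)$, up to a scalar, for each $l$.

\begin{lemma}\label{lem:descent}
Let $q:G\to L=G/N$ be a quotient map onto a connected Lie group. Let $\sigma$ be
a non-zero weakly mixing representation of $L$ which is disjoint from every
projective product. Then $\sigma\circ q$ is a prime representation of $G$.
\end{lemma}

\begin{proof}
Let $\pi,\rho$ be weakly mixing representations of $G$. It suffices to show that
the representation of $L$ on the $N$-fixed vectors of $\pi\otimes\rho$ is a
direct sum of projective products. Viewing these vectors as Hilbert-Schmidt
operators, we have
\[
(\fH_\pi\otimes\fH_\rho)^N=\bigoplus_\kappa
(\fH_\pi^\kappa\otimes\fH_\rho^{\bar\kappa})^N .
\]
Here $\kappa$ runs over the classes of finite dimensional irreducible
representations of $N$, and a superscript $\kappa$ denotes an isotypic subspace.
The group $G$ permutes the mutually orthogonal subspaces $\fH_\pi^\kappa$. By
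continuity the stabiliser of each is open, and it contains $N$. As $L$ is
connected, the stabiliser is $G$. The same holds for $\rho$.

Write $\fH_\pi^\kappa=\fH_\kappa\otimes\fH_1$ and
$\fH_\rho^{\bar\kappa}=\bar\fH_\kappa\otimes\fH_2$, with $N$ acting on the first
factors. Each $\pi(g)$ normalises $\pi(N)''=\mathcal{B}(\fH_\kappa)\otimes1$, so
$\pi(g)=U(g)\otimes\pi_1(g)$, where $U(g)\kappa(n)U(g)^*=\kappa(gng^{-1})$. With
the same $U(g)$ we then have $\rho(g)=\bar U(g)\otimes\pi_2(g)$.

The classes of the $\pi_j(g)$ depend continuously and multiplicatively on $g$,
and are trivial on $N$. So they are projective representations of $L$. They are
weakly mixing, since a finite dimensional invariant subspace would give one for
$\pi$ or $\rho$. The $N$-fixed vectors of $\fH_\kappa\otimes\bar\fH_\kappa$ form
a line, which $U(g)\otimes\bar U(g)$ fixes pointwise. Hence $G$ acts on the
$\kappa$-th summand by $\pi_1\otimes\pi_2$. Finally, each $\fH_j$ is a direct sum
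of separable invariant subspaces.
\end{proof}

\section{Kazhdan Groups}\label{sec:kazhdan}

Our reference for property (T) is \cite{BHV}.

\begin{theorem}\label{theo:kazhdan}
Suppose that $G$ has a non-compact quotient $L$ with property {\rm (T)}, and that
each open subgroup of $L$ is compact or of finite index. Then $G$ has a prime
representation.
\end{theorem}

The proof needs a lemma on density operators.

\subsection{Affinity}

For density operators $\theta,\theta'$ on $\fH$ let
$\aff(\theta,\theta')=\tr(\theta^{1/2}\theta'^{1/2})$. An isometry
$S:\fH\to\fH_1\otimes\fH_2$ assigns to $\theta$ the {\it marginals}
$\theta_1,\theta_2$. They are defined by
$\tr(\theta_1x)=\tr(\theta S^*(x\otimes1)S)$, and similarly for $\theta_2$. We
use two theorems on normal unital completely positive maps, applied to
$x\mapsto S^*(x\otimes1)S$ and its counterpart on the second factor.

\smallskip
{\bf (U)} (Uhlmann \cite{Uh}) $\aff(\theta,\theta')\leq\aff(\theta_1,\theta_1')$.

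{\bf (P)} (Petz \cite{Pe}; see also \cite{JP}) If
$\theta,\theta',\theta_1,\theta_1'$ are injective and equality holds in (U), then
$S^*(\theta_1'^{\,it}\theta_1^{-it}\otimes1)S=\theta'^{\,it}\theta^{-it}$ for all
real $t$.

\smallskip
The following is a form of the no-broadcasting theorem \cite{BCFJS}.

\begin{lemma}\label{lem:broadcast}
Suppose that $\theta,\theta'$ and their four marginals are injective, and that
$\aff(\theta,\theta')=\aff(\theta_j,\theta_j')$ for $j=1,2$. Then $\theta$ and
$\theta'$ commute.
\end{lemma}

\begin{proof}
Put $u_t=\theta'^{\,it}\theta^{-it}$, $v_t=\theta_1'^{\,it}\theta_1^{-it}\otimes1$
and $w_t=1\otimes\theta_2'^{\,it}\theta_2^{-it}$. These are unitary, so (P) gives
$v_tS=Su_t=w_tS$. Therefore
\[
Su_su_t=v_sw_tS=w_tv_sS=Su_tu_s ,
\]
and the $u_t$ generate an abelian von Neumann algebra. This algebra is invariant
under the modular group $\Ad\theta^{is}$, because
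$\theta^{is}u_t\theta^{-is}=u_s^*u_{s+t}$. By the KMS condition, the modular
group fixes an invariant abelian subalgebra pointwise. So $\theta$ commutes with
each $u_t$, and hence with each $\theta'^{\,it}$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:kazhdan}}

Let $L=G/N$. Suppose that $G$ has no prime, so that each of its weakly mixing
representations is composite.

The group $L$ is unimodular and compactly generated. Choose a symmetric
continuous compactly supported probability density $f$ on $L$ which is positive
on a compact generating neighbourhood of $e$, and put $\mu=f*f$. Then
$\pi(\mu)\geq0$ in each representation, and each point of $L$ has
$\mu^{*m}>0$ for all large $m$. Let $\pi_0$ be the direct sum of all cyclic weakly
mixing representations of $L$, and let $r=\|\pi_0(\mu)\|$. As $L$ is non-compact,
$\lambda$ is weakly mixing, so $r\geq\|\lambda(\mu)\|>0$.

Call $\varphi=\ip{\sigma(\cdot)\xi}{\xi}$ {\it extremal} if $\sigma$ is a weakly
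mixing representation of $L$, $\|\xi\|=1$ and $\int\varphi\mu=r$. In that case
$\sigma(\mu)\xi=r\xi$, so
\begin{equation}\label{eq:powers}
\int_L\varphi\,\mu^{*m}=r^m\qquad(m=1,2,\dots).
\end{equation}

\medskip
{\it Step 1: an extremal function exists.} Some state of $\pi_0(\mathrm{C}^*(L))$
has the value $r$ at $\pi_0(\mu)$. Its cyclic representation $\sigma$ is weakly
contained in $\pi_0$. If $\sigma$ had a non-zero finite dimensional
subrepresentation $\kappa$, then $\pi_0\otimes\bar\kappa$ would weakly contain
the trivial representation. By property (T) it would have an invariant vector,
although it is weakly mixing. So $\sigma$ is weakly mixing, and the state gives
an extremal $\varphi=\ip{\sigma(\cdot)\xi}{\xi}$.

\medskip
{\it Step 2: an extremal density operator exists.} Let $\pi$ be a weakly mixing
representation of $G$, and $\theta$ a density operator commuting with $\pi(N)$.
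Put
\[
\theta^g=\pi(g)\theta\pi(g)^*\quad\text{and}\quad
a_\theta(gN)=\aff(\theta,\theta^g).
\]
Then $a_\theta$ is the coefficient of the $N$-fixed unit vector $\theta^{1/2}$ of
the weakly mixing representation $\pi\otimes\bar\pi$. Hence
$\int a_\theta\mu\leq r$. We call $\theta$ extremal if equality holds.

By assumption $\sigma\subseteq\pi\otimes\rho$ as representations of $G$, with
$\pi,\rho$ weakly mixing. So $\xi$ is a Hilbert-Schmidt operator
$T:\bar\fH_\rho\to\fH_\pi$ which intertwines the actions of $N$. Let
$\theta=TT^*$ and $\vartheta=T^*T$, and write $T=\theta^{1/4}U\vartheta^{1/4}$
with $U$ a partial isometry. Then
\[
\varphi(gN)=\tr\Bigl(U^*\bigl[\theta^{1/4}\pi(g)\theta^{1/4}\bigr]\,U\,
\bigl[\vartheta^{1/4}\bar\rho(g)^*\vartheta^{1/4}\bigr]\Bigr).
\]
The bracketed operators have Hilbert-Schmidt norms $a_\theta(gN)^{1/2}$ and
$a_\vartheta(gN)^{1/2}$. Two applications of the Cauchy-Schwarz inequality give
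\[
r=\int\varphi\mu\leq\Bigl(\int a_\theta\mu\Bigr)^{1/2}
\Bigl(\int a_\vartheta\mu\Bigr)^{1/2}\leq r .
\]
Thus $\theta$ is extremal.

We observe that {\it the kernel of an extremal density operator is
$G$-invariant}. Indeed, the eigenvalue equation reads
$\int_L(\theta^g)^{1/2}\mu(gN)\,d(gN)=r\theta^{1/2}$. The integrand is positive,
so $\ker\theta\subseteq\ker\theta^g$ whenever $\mu(gN)>0$, and these $g$ form a
symmetric generating set. After passing to a subrepresentation of $\pi$, we may
therefore suppose that $\theta$ is injective.

\medskip
{\it Step 3: the operators $\theta^g$ commute.} Since $\pi$ is composite, there
is an isometric intertwiner $S$ from $\pi$ into $\pi_1\otimes\pi_2$, with both
$\pi_j$ weakly mixing. The marginals $\theta_j$ of $\theta$ commute with
$\pi_j(N)$, and the marginals of $\theta^g$ are the $\theta_j^g$. By (U) we have
$a_\theta\leq a_{\theta_j}$, so each $\theta_j$ is extremal. Now
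(\ref{eq:powers}) and continuity force $a_\theta=a_{\theta_j}$ on all of $L$.

The subspaces $(\ker\theta_j)^\perp$ are invariant. Their tensor product contains
the support of $S\theta S^*$, which is the range of $S$. So we may suppose that
the $\theta_j$ are injective too. By Lemma \ref{lem:broadcast}, $\theta$ commutes
with each $\theta^g$. Conjugating, we see that all of the $\theta^g$ commute.

\medskip
{\it Step 4: a contradiction.} The $\theta^g$ are commuting injective compact
operators. So $\fH_\pi$ is the orthogonal sum of their joint eigenspaces, each of
which is finite dimensional. Let $X$ be the set of projections onto these spaces.
The group $G$ permutes $X$, and $N$ acts trivially. The stabilisers are open, by
continuity of $\pi$. They have infinite index, as $\pi$ is weakly mixing. By
hypothesis, then, the stabilisers in $L$ are compact.

It follows that $\ell^2(X)$ is contained in a multiple of $\lambda$. Now
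$\ell^2(X)$ is equivalent to the closed span of $X$ in the Hilbert-Schmidt
operators, and this span contains $\theta^{1/2}$. So $r$ is an eigenvalue of
$\lambda(\mu)$, and $r=\|\lambda(\mu)\|$.

We finish with the Perron-Frobenius argument. Let $h\in\LL^2(L)$ be real with
$\mu*h=rh$. Then $h$ is continuous. Since $\ip{\mu*|h|}{|h|}\geq r\|h\|^2$, the
function $|h|$ lies in the same eigenspace, and so do $h_+$ and $h_-$. A non-zero
non-negative eigenfunction is positive everywhere, as it is fixed by convolution
with every $r^{-m}\mu^{*m}$. Hence non-zero real eigenfunctions have constant
sign, no two of them are orthogonal, and the eigenspace is a line. This line is
invariant under right translations, which is impossible as $L$ is non-compact.
\qed

\section{Connected Groups}\label{sec:conn}

\subsection{Motion Groups}

The first lemma is stated so that it also serves in \S\ref{ssec:padic}.

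\begin{lemma}\label{lem:orbit}
Let $K$ be a compact Lie group over $\R$ or $\Q_p$, acting linearly on a finite
dimensional vector space $X$ over the same field. Suppose that its Lie algebra
$\fk$ acts irreducibly and non-trivially. Let $O$ be an orbit in
$X\setminus\{0\}$ of least dimension, and suppose that $\dim O<\dim X$. Then
$m_1*m_2(O)=0$ for all $K$-invariant finite measures $m_1,m_2$ on $X$ which have
no atom at $0$.
\end{lemma}

\begin{proof}
By Fubini's theorem it suffices to show, for $\xi,\eta\neq0$, that the set
$Z=\{(k,k'):k\xi+k'\eta\in O\}$ is null in $K\times K$. Locally $Z$ is the zero
set of an analytic map. So, if it is not null, it contains a non-empty open set
$U\times U'$. Differentiating, we get for $(k,k')$ in this set that
\[
\dim(\fk k\xi+\fk k'\eta)\leq\dim O\leq\min\{\dim\fk k\xi,\dim\fk k'\eta\}.
\]
So $\fk k\xi=\fk k'\eta$, and this space has dimension $\dim O$. Fixing $k'$, we
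see that $k(\fk\xi)=\fk k\xi$ is independent of $k$ in $U$. Thus $\fk\xi$ is
invariant under a neighbourhood of $e$, and hence under $\fk$. It is non-zero,
since $\fk$ kills no non-zero vector. So it equals $X$, contrary to
$\dim O<\dim X$.
\end{proof}

\begin{proposition}\label{prop:motion}
Let $L=\R$, or let $L=V\rtimes K$, where $K$ is a compact connected Lie group
acting irreducibly on a real vector space $V$ with $2\leq\dim V<\infty$. Then $L$
has a non-zero weakly mixing representation which is disjoint from every
projective product.
\end{proposition}

\begin{proof}
In the first case put $V=\R$ and $K=\{e\}$. Let $O\subset\hat V$ be a rationally
independent Cantor set, and $m$ a continuous probability measure on $O$. In the
second case let $O\subset\hat V\setminus\{0\}$ be an orbit of least dimension,
with invariant probability measure $m$. Being compact, $O$ is not open. In both
cases let $\sigma$ act on $\LL^2(O,m)$, with $V$ acting by multiplication and $K$
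by translation. As $m$ has no atoms, $\sigma$ is weakly mixing. It suffices to
show that $O$ is null for the spectral measure of $\Pi|_V$, whenever
$\Pi=\pi_1\otimes\pi_2$ is a projective product.

The commutators of the unitaries $\pi_1(v)$, $v\in V$, are scalars
$e^{ib(v,w)}$, where $b$ is a $K$-invariant alternating bilinear form.

Suppose first that $b\neq0$. Then $\dim V\geq2$, and $b$ is non-degenerate by
irreducibility. Conjugation by $\pi_1(v)\otimes1$ sends $\Pi(w)$ to
$e^{ib(v,w)}\Pi(w)$. So the class of the spectral measure is invariant under all
translations of $\hat V$. It is therefore the Lebesgue class, and $O$ is null.

Now suppose that $b=0$. Then $\pi_1|_V$ lifts to a representation $\alpha_1$
\cite{Ba}, and $\Pi(v)=\alpha_1(v)\otimes\alpha_2(v)$ defines a representation
$\alpha_2$. We have
\[
\pi_1(k)\alpha_1(v)\pi_1(k)^*=\langle c(k),kv\rangle\,\alpha_1(kv)
\]
for a continuous cocycle $c:K\to\hat V$. Averaging over $K$ shows that $c$ is a
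coboundary. So after multiplying $\alpha_1$ by a character, and $\alpha_2$ by its
inverse, we have $\pi_j(k)\alpha_j(v)\pi_j(k)^*=\alpha_j(kv)$ for $j=1,2$. The
spectral class of $\alpha_j$ is then $K$-invariant, so it contains a
$K$-invariant probability measure $m_j$. The class of $\Pi|_V$ is that of
$m_1*m_2$.

On the $\alpha_j$-fixed vectors, $\pi_j$ is a projective representation of the
compact group $K$. By weak mixing there are no such vectors but $0$, so $m_j$ has
no atom at $0$. If $\dim V\geq2$, then Lemma \ref{lem:orbit} gives
$m_1*m_2(O)=0$.

If $L=\R$, weak mixing says that the $m_j$ have no atoms at all. By independence,
two distinct translates of $O$ share at most one point. Hence $m_2(O-x)>0$ for
only countably many $x$, and $m_1*m_2(O)=\int m_2(O-x)\,dm_1(x)=0$.
\end{proof}

\subsection{Simple Groups of Rank One}

Let $L$ be a connected simple Lie group with trivial centre and real rank one,
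and $K$ a maximal compact subgroup. Write $L=K\{a_t:t\geq0\}K$, normalised so
that the positive restricted roots take the values $1$ and $2$ on the generator
of $(a_t)$. Let their multiplicities be $n_1\geq1$ and $n_2\geq0$, and put
$\varrho=(n_1+2n_2)/2$. Haar measure has radial density $O(e^{2\varrho t})$. The
suitably normalised Casimir element $\Omega$ acts on $K$-bi-invariant functions
by
\[
D=\frac{d^2}{dt^2}+(n_1\coth t+2n_2\coth2t)\frac{d}{dt}.
\]
For $\nu>0$ there is a positive definite spherical function $\varphi_\nu$ with
$D\varphi_\nu=-(\varrho^2+\nu^2)\varphi_\nu$. It is not square integrable, and it
is the coefficient of a $K$-fixed vector in an infinite dimensional irreducible
representation $\sigma_\nu$. See \cite[Chapter IV]{He}.

\begin{proposition}\label{prop:rankone}
For $\nu>0$, $\sigma_\nu$ is disjoint from every projective product.
\end{proposition}

\begin{proof}
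Suppose that $\sigma_\nu\subseteq\Pi=\pi_1\otimes\pi_2$. By Bargmann's theorem
\cite{Ba} the $\pi_j$ lift to representations of the universal cover $\tilde L$.
Their tensor product is the lift of $\Pi$, as $\tilde L$ has no non-trivial
characters. Decompose both into irreducibles. Almost all of these are
non-trivial, hence infinite dimensional. An irreducible subrepresentation of a
direct integral occurs in a non-null set of the fibres, as one sees by applying
Schur's lemma to the compressions of the diagonal projections. So we may assume
that $\pi_1$ and $\pi_2$ are irreducible and infinite dimensional. Their central
characters are then conjugate, so their product $\Pi$ is still a representation
of $L$.

Let $\tilde K$ be the preimage of $K$. The $\tilde K$-finite vectors of $\pi_j$
are dense and smooth, and $\Omega$ acts on them by a real scalar $c_j$ \cite{HC}.
Let $\fE_j$ be a finite dimensional $\tilde K$-invariant space of such vectors,
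and let $F_j(t)$ be the compression of $\pi_j(a_t)$ to $\fE_j$.

We use the formula for the radial part of $\Omega$ (\cite[Chapter VIII]{Kn},
\cite{CM}). It comes from an identity in the enveloping algebra, so the centre
plays no role. It shows that
\[
F_j''+2\varrho F_j'+F_j\,\pi_j(\Omega_M)-c_jF_j
=e^{-t}\,\L_j(e^{-t})(F_j,F_j').
\]
Here $\L_j(z)$ is a linear map depending holomorphically on $z$ near $0$, and
$\Omega_M$ is the Casimir element of the centraliser of $(a_t)$ in $\tilde K$,
which is self-adjoint on $\fE_j$. This system has a regular singularity at
$z=e^{-t}=0$. So, for large $t$, each entry of $F_j$ has a convergent expansion
\begin{equation}\label{eq:expansion}
\sum_{s,m}c_{s,m}\,t^me^{-st},
\end{equation}
in which $m$ is bounded and $s$ runs over finitely many progressions
$s_0+\{0,1,2,\dots\}$. Each $s_0$ satisfies $s_0^2-2\varrho s_0+\omega=c_j$ for
an eigenvalue $\omega$ of $\pi_j(\Omega_M)$. Hence $(s_0-\varrho)^2$ is real.
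Thus {\it each exponent $s$ is real or has $\operatorname{Re}s\geq\varrho$.}

The representation $\pi_j\otimes\bar\pi_j$ of $L$ has no invariant vectors, so
$F_j(t)\to0$ by the Howe-Moore theorem \cite{HM}. Therefore each exponent which
occurs has positive real part. It follows that the entries of $F_1\otimes F_2$
have expansions (\ref{eq:expansion}) in which {\it each exponent is real or has
$\operatorname{Re}s>\varrho$.}

Let $\zeta$ be a $K$-fixed unit vector in the copy of $\sigma_\nu$. Choose the
$\fE_j$ so that some vector of $\fE_1\otimes\fE_2$ is not orthogonal to $\zeta$.
Averaging over $K$, we get a $K$-fixed $x$ in $\fE_1\otimes\fE_2$ with
$\ip{x}{\zeta}\neq0$. The bi-invariant function $w=\ip{\Pi(\cdot)x}{x}$ satisfies
$w(a_t)=\ip{(F_1\otimes F_2)(t)x}{x}$, so it has an expansion of the kind just
described.

The operator $D-(s^2-2\varrho s)$ sends $t^me^{-st}$ to a sum of terms with
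exponent $s$ and lower powers of $t$, and terms with exponents in
$s+\{1,2,\dots\}$. So we may remove the finitely many real exponents
$s\leq\varrho$ one at a time, in increasing order. This yields a real polynomial
$R$, all of whose roots have the form $s^2-2\varrho s\geq-\varrho^2$, such that
$R(D)w$ has only exponents with $\operatorname{Re}s>\varrho$. The same is then
true of $R(D)^2w$, which is consequently square integrable on $L$.

Put $y=R(\Pi(\Omega))x$. Since $\Omega$ is central and symmetric,
$\ip{\Pi(\cdot)y}{y}=R(D)^2w$. By Godement's theorem \cite[13.8.6]{Di}, the cyclic
representation generated by $y$ is contained in $\lambda$. But
\[
\ip{y}{\zeta}=R(-\varrho^2-\nu^2)\ip{x}{\zeta}\neq0 .
\]
Hence $\sigma_\nu$ is contained in $\lambda$. This is false, since $L$ is
unimodular and $\varphi_\nu$ is not square integrable.
\end{proof}

\subsection{The Main Theorem}

We now find a minimal non-compact completion to which the preceding results
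apply.

\begin{lemma}\label{lem:structure}
If $G_0$ is non-compact, then an open subgroup of $G$ has a quotient $L$ which is
either one of the groups in Proposition \ref{prop:motion}, or a non-compact
connected simple Lie group with trivial centre.
\end{lemma}

\begin{proof}
By the Gleason-Yamabe theorem \cite{MZ} there are an open subgroup $H$ and a
compact normal subgroup $C$ of $H$ such that $H/C$ is a connected Lie group. It
is non-compact, since $H\supseteq G_0$. Let $L$ be a non-compact quotient of
$H/C$ of least dimension.

If $L$ is semisimple, then its adjoint group is non-compact by Weyl's theorem,
and we pass to a non-compact simple factor. Otherwise let $V$ be a non-trivial
closed connected abelian normal subgroup of least dimension. Then $L/V$ is
compact, so $V$ is not. The maximal torus of $V$ is normal in $L$, hence trivial.
So $V$ is a vector group, and $L=V\rtimes K$ with $K$ compact and connected
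\cite{Iw}. The action of $K$ is irreducible by the choice of $V$. If $\dim V=1$
the action is trivial, and we pass to $L/K=\R$.
\end{proof}

\begin{theorem}\label{theo:main}
If $G$ is a locally compact group whose identity component is non-compact, then
$\B(G)$ has a non-zero bounded point derivation. In particular, $\B(G)$ is not
operator weakly amenable.
\end{theorem}

\begin{proof}
Let $H$ be the open subgroup, and $L$ its quotient, given by Lemma
\ref{lem:structure}. If $L$ is simple of real rank at least two, then it has
property (T) \cite{BHV} and no proper open subgroups. So $H$ has a prime
representation by Theorem \ref{theo:kazhdan}. In the other cases $H$ has a prime
representation by Lemma \ref{lem:descent}, combined with Proposition
\ref{prop:motion} or \ref{prop:rankone}. Now apply Proposition \ref{prop:prime}.
\end{proof}

\begin{corollary}\label{cor:connected}
For an almost connected group $G$ the following are equivalent:

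{\bf (i)} $G$ is compact,

{\bf (ii)} $\B(G)=\A^*(G)$,

{\bf (iii)} $\B(G)$ is operator weakly amenable, and

{\bf (iv)} $\B(G)$ has no point derivation.

\noindent Moreover, $\B(G)$ is weakly amenable exactly when $G$ is compact and
$G_0$ is abelian.
\end{corollary}

\begin{proof}
If $G$ is compact, then $\B(G)=\A(G)=\A^*(G)$. The spine is operator weakly
amenable by \cite{RS2}, so (ii) implies (iii). By (\ref{eq:chain}), (iii) implies
(iv). By Theorem \ref{theo:main}, (iv) implies (i). For the last statement we use
the theorem of \cite{FSS} that, for compact $G$, $\A(G)$ is weakly amenable
exactly when $G_0$ is abelian.
\end{proof}

\section{Examples}

\subsection{Linear Lie Groups}

For linear groups we need no assumption on the number of components.

\begin{theorem}
The four conditions of Corollary \ref{cor:connected} are equivalent for every
closed subgroup $G$ of $\mathrm{GL}_n(\R)$.
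\end{theorem}

\begin{proof}
Only (iv)$\Rightarrow$(i) needs proof. By Theorem \ref{theo:main} we may suppose
that $G_0$ is compact and $G$ is not. Then $G_0$ and its normaliser $M$ in
$\mathrm{GL}_n(\R)$ are real algebraic groups, so $M/G_0$ embeds as a closed
subgroup of some $\mathrm{GL}_m(\R)$. Thus $G/G_0$ is an infinite discrete linear
group. By Schur's theorem a linear torsion group is conjugate into the unitary
group. So $G/G_0$ has an element of infinite order, and some open subgroup $H$ of
$G$ maps onto $\Z$.

The rest is the classical construction of an analytic disc in the spectrum
\cite{Ta,Wa}. Let $\sigma$ be the representation of $\Z$, and so of $H$, on the
$\LL^2$-space of the Riesz product $\prod_k(1+\cos4^kt)$. Then
$\sigma(4^k)\to\frac12$ weakly. Let $x$ be a weak* cluster point in $\W(H)$ of a
sequence of preimages of the $4^k$, and put $h=x^*x$. We have
$h_{\pi\otimes\rho}=h_\pi\otimes h_\rho$ and $h_\sigma=\frac14$. So $h\log h$ is a
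non-zero point derivation on $\B(H)$ at the character $h$. Now use Proposition
\ref{prop:prime} (ii).
\end{proof}

\subsection{$p$-adic Motion Groups}\label{ssec:padic}

In the next family (\ref{eq:conj}) fails, but the spine still gives the right
criterion.

\begin{theorem}
Let $G=V\rtimes K$, where $V$ is a finite dimensional vector space over $\Q_p$
and $K$ is a compact subgroup of $\mathrm{GL}(V)$ whose Lie algebra acts
irreducibly and non-trivially. The following are equivalent:

{\bf (i)} every $K$-orbit in $\hat V\setminus\{0\}$ is open,

{\bf (ii)} $\B(G)=\A^*(G)$,

{\bf (iii)} $\B(G)$ is weakly amenable,

{\bf (iv)} $\B(G)$ is operator weakly amenable, and

{\bf (v)} $\B(G)$ has no point derivation.
\end{theorem}

\begin{proof}
Assume (i). A $K$-quasi-invariant measure on $\hat V\setminus\{0\}$ is then
absolutely continuous. So if $\pi$ has no $V$-fixed vectors, $\pi|_V$ is
contained in a multiple of $\lambda_V$. As $G/V$ is compact,
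$\pi\subseteq\mathrm{Ind}_V^G(\pi|_V)$, which is contained in a multiple of
$\lambda_G$. Hence $\B(G)=\A(K)\oplus\A(G)$, which gives (ii). Both groups are
totally disconnected, so this algebra is the closed span of its idempotents. As
in \cite{RS2}, this gives (iii). Each of (ii) and (iii) implies (iv), and (iv)
implies (v).

If (i) fails, then a non-zero orbit $O$ of least dimension is not open. On $V$, a
weakly mixing representation of $G$ has the spectral class of a $K$-invariant
measure with no atom at $0$. By Lemma \ref{lem:orbit}, $O$ is null for every
composite representation. So the representation of $G$ on $\LL^2(O)$ is prime,
and (v) fails.
\end{proof}

For instance, the conditions hold for $\Q_p^n\rtimes\mathrm{SL}_n(\Z_p)$ with
$n\geq2$. They fail for $\Q_p^n\rtimes\mathrm{SO}_n(\Z_p)$ with $n\geq3$, because
the orbits lie in quadrics.

\subsection{Some Kazhdan Groups}

Let $k$ be a non-archimedean local field and $n\geq3$. The group
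$\mathrm{SL}_n(k)$ has property (T), and its proper open subgroups are compact
\cite{Pr}. By Theorem \ref{theo:kazhdan} and Proposition \ref{prop:prime},
$\B(G)$ has a non-zero point derivation whenever an open subgroup of $G$ has
$\mathrm{SL}_n(k)$ as a quotient.

Every non-elementary hyperbolic group has an infinite quotient all of whose
proper subgroups are finite \cite{Ol}. If we start from a cocompact lattice in
$\mathrm{Sp}(2,1)$, this quotient $G$ has property (T), and Theorem
\ref{theo:kazhdan} applies to it. So $\B(G)$ has a non-zero point derivation,
although no subgroup of $G$ has an infinite abelian quotient.

\end{document}
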